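\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\fm}{\mathfrak m}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\depth}{\operatorname{depth}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The Bridgeland--Iyengar criterion]
{A short proof of the Bridgeland--Iyengar regularity criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bridgeland and Iyengar proved that a $d$-dimensional local ring with a big
Cohen--Macaulay module $C$ is regular if it has a free complex $M$ in degrees
$0,\dots,d$ whose higher homology has finite length and whose zeroth homology
has the residue field as a direct summand. We prove this in full by one
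dimension shift for $\Ext(-,C)$ and a short lemma on extending cocycles. The
proof does not pass through the acyclicity of $M\otimes C$, a flatness
criterion, or the Cohen--Macaulay property of the ring. It also applies to
syzygies of the residue field.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(A,\fm,k)$ is a commutative noetherian local ring of dimension
$d$, and $\Hom$, $\Ext$, $\Tor$ and $\otimes$ are taken over $A$. An
$A$-module $C$, not necessarily finitely generated, is \emph{big
Cohen--Macaulay} if there is a system of parameters $x_1,\dots,x_d$ such that
$C\ne(x_1,\dots,x_d)C$ and each $x_i$ is a non-zero-divisor on
$C/(x_1,\dots,x_{i-1})C$.

\begin{theorem}\label{main}
Assume that $A$ has a big Cohen--Macaulay module. Let
\[
M\colon\quad 0\to M_d\to\cdots\to M_1\to M_0\to 0
\]
be a complex of free $A$-modules such that $\HH_i(M)$ has finite length for
$i\ge1$. If $k$ is a direct summand of $\HH_0(M)$, then $\HH_i(M)=0$ for
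$i\ge 1$, and $A$ is regular.
\end{theorem}

This is the main theorem of Bridgeland and Iyengar \cite[Theorem 2.4]{BI},
except that we do not need their assumption that $\HH_0(M)$ is finitely
generated. It contains \cite[Theorem 1.1]{BI}, because big Cohen--Macaulay
modules exist when $A$ contains a field \cite{Ho75} or $d\le 3$ \cite{Ho02}.
By Andr\'e's later theorem \cite{An} they exist over every noetherian local
ring.

\subsection*{Previous proofs}
The criterion originates in work of Bridgeland and Maciocia
\cite[Theorem 4.3]{BM}, whose proof has a gap. The proof in \cite{BI} has five
stages.
\begin{enumerate}
\item[(a)] Replace the big Cohen--Macaulay module by a balanced one, $C$, and
replace $M$ by a complex of finite rank.
\item[(b)] Prove that $M\otimes C$ is acyclic, by estimating heights of ideals
of minors and using the Buchsbaum--Eisenbud criterion in both directions.
\item[(c)] Deduce that $\Tor_1(k,C)=0$.
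\item[(d)] Deduce that $A$ is Cohen--Macaulay, by a change of rings, the local
flatness criterion and Krull's intersection theorem. This extends a result of
Schoutens.
\item[(e)] Apply (b) again with $C=A$, and finish with Serre's theorem.
\end{enumerate}

Later work offers substitutes for some stages. The depth estimates behind (b)
can be obtained by derived completion, localization and the
Auslander--Buchsbaum formula for complexes \cite[\S2]{IMSW}. In place of (d)
one can use that $\Tor_1(k,C)=0$ makes the completion of $C$ faithfully flat
\cite[Proposition 3.18]{AM}, which rests on \cite{CIM}. In characteristic $p$,
Li \cite[Theorem 3.2]{Li} gave a proof without big Cohen--Macaulay modules,
using asymptotic length estimates under Frobenius and Kunz's theorem. Aberbach
and Li \cite[Theorem 3.4]{AL} used tight closure to replace $k$ by any syzygy
of $k$, again in characteristic $p$.

\subsection*{What is new}
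The contribution of this note is a proof that bypasses stages (a)--(d). The
source of the work in (a) and (b) is that the finite length of $\HH_i(M)$ does
not formally imply that $\HH_i(M\otimes C)$ is supported at $\fm$, so that $C$
must be controlled at every prime. We use $\Ext(-,C)$ instead. The finite
length hypothesis then applies directly, and gives $\Ext^{d+1}(k,C)=0$. If $M$
had any higher homology, this vanishing would descend to $\Ext^d(k,C)$, which
is non-zero.

Besides the long exact sequence of $\Ext$ and the existence of injective
hulls, we quote only two textbook facts.
\begin{itemize}
\item Every element of the injective hull of $k$ is killed by a power of $\fm$
\cite[Theorem 18.4]{Ma}.
\item Serre's theorem: if $k$ has finite projective dimension, then $A$ is
regular \cite[Theorem 2.2.7]{BH}. As in \cite{BI}, it is used in the last line.
\end{itemize}

The techniques are classical. The dimension shift is in the style of the
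acyclicity lemma of Peskine and Szpiro \cite{PS}. Lemma~\ref{extend} is a
variant of the argument of Fossum, Foxby, Griffith and Reiten that Bass numbers
have no gaps; see \cite[\S1]{FFGR} and \cite[Proposition 3.4]{CIM}. Neither of
those results is invoked.

\section{The proof}

\begin{lemma}\label{extend}
Let $C$ be an $A$-module and $n\ge0$ an integer with $\Ext^{n+1}(k,C)=0$. For
every inclusion of $A$-modules $k\subseteq N$, the restriction map
$\Ext^n(N,C)\to\Ext^n(k,C)$ is surjective.
\end{lemma}

\begin{proof}
Let $I$ be a minimal injective resolution of $C$, and $E$ the injective hull
of $k$. The cocycles are essential in each $I^j$, so they contain the socle.
Thus $\Hom(k,I)$ has zero differential, and
$\Hom(k,I^{n+1})=\Ext^{n+1}(k,C)=0$. As every element of $E$ is killed by a
power of $\fm$, it follows that $\Hom(E,I^{n+1})=0$.

Given $f\colon k\to I^n$, use injectivity to extend $k\subseteq E$ to a map
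$N\to E$, and $f$ to a map $E\to I^n$. The composite $N\to E\to I^n$ extends
$f$, and it is a cocycle because $\Hom(E,I^{n+1})=0$.
\end{proof}

We also recall the standard fact that a big Cohen--Macaulay module $C$ has
depth $d$, where $\depth C=\inf\{n\mid\Ext^n(k,C)\ne0\}$. Indeed, put
$C_i=C/(x_1,\dots,x_i)C$. The module $C_d$ is non-zero and killed by a power of
$\fm$, so it has depth $0$. Since $x_i$ kills $\Ext(k,-)$, the long exact
sequence of $0\to C_{i-1}\xrightarrow{x_i}C_{i-1}\to C_i\to0$ gives
$\depth C_{i-1}=\depth C_i+1$. Hence $\depth C=d$. With an induction on length,
this says that
\begin{equation}\label{depth}
\Ext^d(k,C)\ne0,\qquad
\Ext^n(L,C)=0\ \text{ for $n<d$ and $L$ of finite length.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $C$ be a big Cohen--Macaulay module. Let $B_i\subseteq M_i$ be the module
of boundaries and put $N_i=M_i/B_i$, so that $N_0=\HH_0(M)$ and $N_d=M_d$.

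\smallskip
\emph{Step 1: $\Ext^{d+1}(k,C)=0$.}
For $1\le i\le d$ the exact sequences
\[
0\to B_{i-1}\to M_{i-1}\to N_{i-1}\to0,
\qquad
0\to\HH_i(M)\to N_i\to B_{i-1}\to0
\]
give
\[
\Ext^{d-i+2}(N_{i-1},C)\;\cong\;\Ext^{d-i+1}(B_{i-1},C)
\;\hookrightarrow\;\Ext^{d-i+1}(N_i,C).
\]
The isomorphism holds because $M_{i-1}$ is free and $d-i+1\ge1$. The second map
is injective because $\Ext^{d-i}(\HH_i(M),C)=0$ by \eqref{depth}. Composing
these maps embeds $\Ext^{d+1}(\HH_0(M),C)$ in $\Ext^1(M_d,C)=0$. Since $k$ is a
direct summand of $\HH_0(M)$, we get $\Ext^{d+1}(k,C)=0$.

\smallskip
\emph{Step 2: $\HH_i(M)=0$ for $i\ge1$.}
Otherwise, let $s\ge1$ be the largest integer with $\HH_s(M)\ne0$. Then
$0\to M_d\to\cdots\to M_s\to N_s\to0$ is a free resolution of length $d-s<d$,
so $\Ext^d(N_s,C)=0$. But $N_s$ contains the non-zero module $\HH_s(M)$ of
finite length, and hence a copy of $k$. Step~1 and Lemma~\ref{extend} now give
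$\Ext^d(k,C)=0$, contradicting \eqref{depth}.

\smallskip
Thus $M$ is a free resolution of $\HH_0(M)$. The direct summand $k$ therefore
has finite projective dimension, and $A$ is regular by Serre's theorem.
\end{proof}

\section{Complements}

Nothing in this section is needed for Theorem~\ref{main}.

\begin{corollary}[of the proof]\label{syz}
Theorem~\ref{main} remains true if, in place of $k$, a $j$th syzygy $\Omega$ of
$k$ is a direct summand of $\HH_0(M)$, for some $j\ge0$.
\end{corollary}

\begin{proof}
Step 1 gives $\Ext^{d+j+1}(k,C)\cong\Ext^{d+1}(\Omega,C)=0$. In Step 2 we have
$\Ext^n(N_s,C)=0$ for all $n\ge d$, so applying Lemma~\ref{extend} successively
with $n=d+j,\dots,d$ gives the same contradiction. Hence $M$ is a resolution,
and $\Omega$ has finite projective dimension. So does $k$, and $A$ is regular.
\end{proof}

Aberbach and Li proved regularity in this situation in characteristic $p$, and
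expected it for all rings containing a field \cite[after Theorem 3.4]{AL}. By
\cite{An}, Corollary~\ref{syz} gives it for every noetherian local ring. One can
also obtain it by inserting the Tor-rigidity result \cite[Corollary 3.15]{AM}
into the proof in \cite{BI}; here it needs no further input.

\begin{remark}
When the $M_i$ have finite rank, even injective modules can be avoided, since
Lemma~\ref{extend} is then needed only for finitely generated $N$. In that case
Krull's intersection theorem shows that the composite $k\to N\to L=N/\fm^tN$ is
injective for large $t$. As $L/k$ has finite length, $\Ext^{n+1}(L/k,C)=0$. So
the composite $\Ext^n(L,C)\to\Ext^n(N,C)\to\Ext^n(k,C)$ is surjective.
\end{remark}

\begin{remark}
The unconditional form of Theorem~\ref{main} implies the New Intersection
Theorem, so some input such as the existence of $C$ is to be expected. Indeed,
suppose $G$ is a free complex in degrees $0,\dots,d-1$ with homology of finite
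length and $\HH_0(G)\ne0$. Let $y_1,\dots,y_e$ generate $\fm$, and let $M$ be
the cone of $(y_1,\dots,y_e)\colon G^e\to G$. It lies in degrees $0,\dots,d$,
its homology has finite length, and $\HH_0(M)=\HH_0(G)/\fm\HH_0(G)$ is a
non-zero $k$-vector space. Yet $\HH_1(M)\ne0$, because
$\HH_0(G)^e\to\HH_0(G)$ kills the socle. This contradicts Theorem~\ref{main}.
\end{remark}

\end{document}
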